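\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb}
\usepackage{mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Conductivity and its Derivative at the Boundary\\ from One Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ponce-Vanegas's theorem that the Dirichlet-to-Neumann map of a Lipschitz domain yields a rough conductivity and its normal derivative at almost every boundary point. Both are read from a single family of potentials, which does not depend on the conductivity. The constants are explicit, and the derivative is recovered in $W^{s,p}$ for all $1<p<\infty$ and $s>1+\frac1p$.
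\end{abstract}

In impedance imaging one applies voltages to the surface of a body, and tries to infer its conductivity from the resulting currents. Let the body be a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, with outer normal $\nu$ and conductivity $0<c\le\gamma\le C$. A voltage $f\in H^{\frac12}(\partial\Omega)$ produces the potential $w\in H^1(\Omega)$ that solves
\begin{equation}\label{eq:BVP}
\dv(\gamma\nabla w)=0,\qquad w|_{\partial\Omega}=f.
\end{equation}
The currents are recorded by the Dirichlet-to-Neumann map
\begin{equation*}
\inner{\Lambda_\gamma f}{v|_{\partial\Omega}}:=\int_\Omega\gamma\nabla w\cdot\nabla v,\qquad v\in H^1(\Omega).
\end{equation*}

Calder\'on \cite{Calderon} asked whether $\Lambda_\gamma$ determines $\gamma$, and the answers usually start at the boundary. For smooth conductivities, all the derivatives there were determined by Kohn and Vogelius \cite{KV} and reconstructed by Sylvester and Uhlmann \cite{SU}. Alessandrini \cite{Alessandrini} treated Lipschitz domains by means of singular solutions, and Brown \cite{Brown} recovered the boundary values of rough conductivities with oscillating ones. Nakamura and Tanuma \cite{NT} found a formula that gives $\gamma$ and $\partial_\nu\gamma$ simultaneously, under more smoothness than we assume. Brown, Garc\'ia and Zhang \cite[Appendix]{GZ} used the Rellich identity to obtain the gradient of a $C^1$ conductivity on a Lipschitz boundary.

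Ponce-Vanegas \cite[Thm.~1]{PV} recovered $\gamma$ and $\partial_\nu\gamma$ for conductivities in Sobolev spaces, down to the regularity at which these traces exist (for the derivative, when $p\ge2$). We give a simpler proof of his theorem, in a slightly stronger form. If $\partial\Omega$ has a tangent plane at $y$ and $h>0$ is small, we place a dipole at the exterior point $y_h:=y+h\nu(y)$ and normalize its energy:
\begin{equation}\label{eq:data}
U_h(x):=\frac{\nu(y)\cdot(y_h-x)}{\abs{y_h-x}^n},\qquad
u_h:=\frac{U_h}{\norm{\nabla U_h}_{L^2(\Omega)}},\qquad
f_h:=u_h|_{\partial\Omega}.
\end{equation}

\begin{theorem}\label{thm:recovery}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, let $1<p<\infty$, and let $\gamma\in W^{s,p}(\Omega)$ satisfy $0<c\le\gamma\le C$.

{\bf (A)} If $s>\frac1p$, then for almost every $y\in\partial\Omega$
\begin{equation}\label{eq:A}
\inner{\Lambda_\gamma f_h}{f_h}=\gamma(y)+o(1)\quad\text{as }h\to0.
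\end{equation}

{\bf (B)} If $s>1+\frac1p$, then for almost every $y\in\partial\Omega$
\begin{equation}\label{eq:B}
\inner{\Lambda_\gamma f_h}{f_h}=\gamma(y)-\frac{h}{n-1}\,\partial_\nu\gamma(y)+o(h)\quad\text{as }h\to0.
\end{equation}
\end{theorem}

To obtain the statement in \cite{PV}, take $f_{0,h}:=f_h$ and $f_{1,h}:=\gamma(y)^{-\frac12}f_h$, where the number $\gamma(y)$ is known from (A). Then \eqref{eq:B} becomes
\begin{equation*}
\inner{\Lambda_\gamma f_{1,h}}{f_{1,h}}-1=-\frac{1}{n-1}\,\partial_\nu\log\gamma(y)\,h+o(h),
\end{equation*}
so the constants of that statement are $c_{0,h}=1$ and $c_{1,h}=-\frac1{n-1}$. (The constant $c_{1,h}$ constructed in \cite{PV} is negative as well; the condition $c_{1,h}\sim1$ there refers to its size.) For $1<p<2$, part (B) is stated in \cite{PV} under the stronger hypothesis $s>\frac3p$.

The dipoles are those that \cite{PV}, following \cite{Alessandrini}, uses for (A). We insert them into a known energy inequality, Lemma~\ref{lem:energy} below, which is a case of the monotonicity inequalities of Kang, Seo and Sheen \cite{KSS} and of Ikehata \cite{Ikehata}. For (A) this step is essentially the one in \cite{PV}. Chen, Jiang, Liu and Tao \cite[Prop.~2.7]{CJLT} also obtain the boundary value from two-sided energy bounds, quoting from \cite{PV} the Lebesgue point property that they need.

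The main simplification is that the same inequality already gives (B). It says that $\inner{\Lambda_\gamma f_h}{f_h}$ is the mean of $\gamma$ for the probability measure $\abs{\nabla u_h}^2dx$, up to an error bounded by a multiple of the variance. The variance is $o(h)$, and the center of mass of the measure is $y-\frac{h}{n-1}\nu(y)+o(h)$. In \cite{PV}, part (B) rests instead on a second family of approximate solutions, $\gamma^{-\frac12}u_h$. By avoiding it we also avoid the second correction estimate with its separate planar case, the Gagliardo--Nirenberg inequality, the regularity of $\log\gamma$ and $\gamma^{\frac12}$, and the Lebesgue points of $\abs{\nabla\log\gamma}^2$ and of $\nu$.

The smoothness of $\gamma$ enters only through the following $L^1$ estimate. We write $T^0_yg(x):=g(y)$ and $T^1_yg(x):=g(y)+\nabla g(y)\cdot(x-y)$, where the values at $y\in\partial\Omega$ are traces.

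\begin{theorem}\label{thm:Taylor}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $l\in\{0,1\}$, $1<p<\infty$ and $s>l+\frac1p$. Every $g\in W^{s,p}(\R^n)$ satisfies
\begin{equation}\label{eq:Taylor}
\int_{\partial\Omega}\int_\Omega\frac{\abs{g(x)-T^l_yg(x)}}{\abs{x-y}^{n+l}}\,dx\,d\sigma(y)\lesssim\norm{g}_{s,p}.
\end{equation}
In particular, the inner integral is finite for almost every $y\in\partial\Omega$.
\end{theorem}

Estimates of this kind belong to trace theory, see \cite{JW}, and the case $l=0$ follows from \cite[Thm.~5]{PV}, which is proved there with Littlewood--Paley theory and interpolation. We give a direct proof in Section~\ref{sec:Taylor}, after deducing Theorem~\ref{thm:recovery} in Section~\ref{sec:Recovery}.

Since $f_h$ does not depend on $\gamma$, Theorem~\ref{thm:recovery} has an immediate consequence. It is the boundary step in the interior uniqueness theorem \cite[Thm.~3]{PV}.

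\begin{corollary}
If $\gamma_1$ and $\gamma_2$ are as in Theorem~\ref{thm:recovery}(B) and $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, then $\gamma_1=\gamma_2$ and $\partial_\nu\gamma_1=\partial_\nu\gamma_2$ almost everywhere on $\partial\Omega$.
\end{corollary}

Our notation and the textbook facts that we take for granted are listed after Section~\ref{sec:Taylor}.

\section{Recovery at a Boundary Point}\label{sec:Recovery}

The equation \eqref{eq:BVP} is used only in the next lemma.

\begin{lemma}[The Energy Inequality]\label{lem:energy}
If $u\in H^1(\Omega)$ is harmonic, $f=u|_{\partial\Omega}$ and $k\in\R$, then
\begin{equation*}
0\le\int_\Omega\gamma\abs{\nabla u}^2-\inner{\Lambda_\gamma f}{f}\le\int_\Omega\frac{(\gamma-k)^2}{\gamma}\abs{\nabla u}^2.
\end{equation*}
\end{lemma}
\begin{proof}
Let $w$ solve \eqref{eq:BVP} and put $r:=u-w\in H^1_0(\Omega)$. Since $\inner{\Lambda_\gamma f}{f}=\int_\Omega\gamma\nabla w\cdot\nabla u$, the quantity to be estimated is $D:=\int_\Omega\gamma\nabla u\cdot\nabla r$. The equations for $w$ and $u$ give $\int_\Omega\gamma\nabla w\cdot\nabla r=0$ and $\int_\Omega\nabla u\cdot\nabla r=0$. The first shows that $D=\int_\Omega\gamma\abs{\nabla r}^2\ge0$. By the second and Cauchy--Schwarz,
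\begin{equation*}
D=\int_\Omega(\gamma-k)\nabla u\cdot\nabla r\le D^{\frac12}\Big(\int_\Omega\frac{(\gamma-k)^2}{\gamma}\abs{\nabla u}^2\Big)^{\frac12}.\qedhere
\end{equation*}
\end{proof}

Let $l=0$ in case (A) and $l=1$ in case (B). By Rademacher's theorem and Theorem~\ref{thm:Taylor}, at almost every $y\in\partial\Omega$ the boundary has a tangent plane and the inner integral in \eqref{eq:Taylor} is finite for $g=\gamma$. Fix such a point, and choose coordinates with $y=0$ and $\nu(y)=-e_n$. In this section the implicit constants may depend on $y$ and $\gamma$, but not on $h$.

The existence of the tangent plane means that for every $\varepsilon>0$ there is a $\delta>0$ with
\begin{equation*}
\{x_n>\varepsilon\abs{x}\}\cap B_\delta\subset\Omega\cap B_\delta\subset\{x_n>-\varepsilon\abs{x}\}.
\end{equation*}
Hence $\ind_{h^{-1}\Omega}\to\ind_{H_+}$ almost everywhere as $h\to0$. Moreover, if $\delta$ corresponds to $\varepsilon=\frac12$ and $h\le\delta/3$, then
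\begin{equation}\label{eq:distance}
\abs{x+he_n}\ge\tfrac12(\abs{x}+h)\quad\text{for }x\in\Omega.
\end{equation}
Indeed, in $\Omega\cap B_\delta$ we have $\abs{x+he_n}^2\ge\abs{x}^2-h\abs{x}+h^2\ge\frac14(\abs{x}+h)^2$, and outside $B_\delta$ we have $\abs{x}\ge3h$.

In these coordinates $U_h(x)=U(x+he_n)$, where $U(x):=x_n/\abs{x}^n$ is harmonic away from the origin and $\abs{\nabla U}^2$ is homogeneous of degree $-2n$. Thus $u_h$ is harmonic near $\overline\Omega$, and
\begin{equation}\label{eq:scaling}
\abs{\nabla u_h(x)}^2=\frac{K(x/h)}{a_hh^n},\quad\text{where } K(x):=\abs{\nabla U(x+e_n)}^2,\quad a_h:=\int_{h^{-1}\Omega}K.
\end{equation}
By \eqref{eq:distance} we have $K(x)\lesssim(1+\abs{x})^{-2n}$ on $h^{-1}\Omega$. As $2n-1>n$, dominated convergence gives
\begin{equation}\label{eq:moments}
a_h\to\int_{H_+}K>0\qquad\text{and}\qquad\int_{h^{-1}\Omega}xK(x)\,dx\to\int_{H_+}xK(x)\,dx.
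\end{equation}
It follows that on $\Omega$
\begin{equation*}
h^{-l}\abs{\nabla u_h(x)}^2\lesssim\frac{h^{n-l}}{(h+\abs{x})^{2n}}\le\Big(\frac{h}{h+\abs{x}}\Big)^{n-l}\frac1{\abs{x}^{n+l}}.
\end{equation*}
Since $n>l$, dominated convergence applies again and shows that
\begin{equation}\label{eq:negligible}
\int_\Omega\frac{\abs{F(x)}}{\abs{x}^{n+l}}\,dx<\infty\quad\Longrightarrow\quad\int_\Omega F\abs{\nabla u_h}^2=o(h^l).
\end{equation}
Finally, $\int_\Omega\abs{\nabla u_h}^2=1$, so Lemma~\ref{lem:energy} with $k=\gamma(0)$ yields
\begin{equation}\label{eq:mean}
\inner{\Lambda_\gamma f_h}{f_h}=\gamma(0)+\int_\Omega(\gamma-\gamma(0))\abs{\nabla u_h}^2+O\Big(\int_\Omega(\gamma-\gamma(0))^2\abs{\nabla u_h}^2\Big).
\end{equation}

\subsection{The Value of the Conductivity}

Here $l=0$. By the choice of the point, \eqref{eq:negligible} applies to $F=\gamma-\gamma(0)$. It also applies to $F^2$, because $\gamma$ is bounded. Both integrals in \eqref{eq:mean} are therefore $o(1)$, which proves \eqref{eq:A}.

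\subsection{The Normal Derivative}

Here $l=1$. Write
\begin{equation*}
\gamma(x)-\gamma(0)=\nabla\gamma(0)\cdot x+R(x).
\end{equation*}
By the choice of the point, \eqref{eq:negligible} applies to $R$, and it clearly applies to $\abs{x}^2$. The remainder $R$ is bounded, because $\gamma$ and $\Omega$ are, so
\begin{equation*}
(\gamma-\gamma(0))^2\lesssim\abs{x}^2+R^2\lesssim\abs{x}^2+\abs{R}.
\end{equation*}
Hence \eqref{eq:mean} reduces to
\begin{equation}\label{eq:linear}
\inner{\Lambda_\gamma f_h}{f_h}=\gamma(0)+\nabla\gamma(0)\cdot\int_\Omega x\abs{\nabla u_h}^2\,dx+o(h).
\end{equation}
It remains to locate the center of mass. The function $K(x',t)$ is even in $x'$, and the homogeneity of $\abs{\nabla U}^2$ gives $\int_{\R^{n-1}}K(x',t)\,dx'=\kappa(1+t)^{-n-1}$ for $t>0$, with a constant $\kappa>0$. By \eqref{eq:scaling} and \eqref{eq:moments},
\begin{equation*}
\frac1h\int_\Omega x\abs{\nabla u_h}^2\,dx\to\frac{\int_{H_+}xK\,dx}{\int_{H_+}K\,dx}=\frac{\int_0^\infty t(1+t)^{-n-1}\,dt}{\int_0^\infty(1+t)^{-n-1}\,dt}\,e_n=\frac{e_n}{n-1}.
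\end{equation*}
Since $e_n=-\nu(0)$, this turns \eqref{eq:linear} into \eqref{eq:B}, and Theorem~\ref{thm:recovery} follows.

\section{Taylor Polynomials at the Boundary}\label{sec:Taylor}

We compare $g(x)$ with $g(y)$ through a third point $z$ that is closer to $y$, average over $z$, and absorb one of the two resulting terms. This device is familiar from fractional Hardy inequalities; see for instance \cite{Dyda}.

\begin{lemma}\label{lem:difference}
Let $\frac1p<s<1$ and $\beta:=sp-1$. For $g\in C_c^\infty(\R^n)$ set
\begin{equation*}
I(y):=\int_{\R^n}\frac{\abs{g(x)-g(y)}^p}{\abs{x-y}^{n+\beta}}\,dx.
\end{equation*}
Then $\int_{\partial\Omega}I\,d\sigma\lesssim[g]_{s,p}^p$.
\end{lemma}
\begin{proof}
Fix $y$, and note that $I(y)<\infty$ because $0<\beta<p$. Consider the measure on $\R^n\times\R^n$
\begin{equation*}
dm_y(x,z):=\frac{\ind_{\{\abs{z-y}<\abs{x-y}\}}}{\abs{B_1}\,\abs{x-y}^{2n+\beta}}\,dx\,dz.
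\end{equation*}
Integrating out $z$ leaves $\abs{x-y}^{-n-\beta}dx$, while integrating out $x$ in polar coordinates leaves $\frac{n}{n+\beta}\abs{z-y}^{-n-\beta}dz$. We apply the triangle inequality in $L^p(m_y)$ to $g(x)-g(y)=(g(x)-g(z))+(g(z)-g(y))$ and find
\begin{equation*}
I(y)^{\frac1p}\le\Big(\iint\abs{g(x)-g(z)}^p\,dm_y\Big)^{\frac1p}+\Big(\frac{n}{n+\beta}\Big)^{\frac1p}I(y)^{\frac1p}.
\end{equation*}
The last coefficient is less than one, so $I(y)\lesssim\iint\abs{g(x)-g(z)}^p\,dm_y$.

Now we integrate in $y$. The condition $\abs{z-y}<\abs{x-y}$ forces $\abs{x-y}>\rho:=\frac12\abs{x-z}$. Since $\sigma(\partial\Omega\cap B_r(x))\lesssim r^{n-1}$,
\begin{equation*}
\int_{\partial\Omega\setminus B_\rho(x)}\frac{d\sigma(y)}{\abs{x-y}^{2n+\beta}}\lesssim\int_\rho^\infty\frac{\sigma(\partial\Omega\cap B_r(x))}{r^{2n+\beta+1}}\,dr\lesssim\frac1{\abs{x-z}^{n+sp}}.
\end{equation*}
The lemma follows from Tonelli's theorem.
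\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Taylor}]
After lowering $s$ we may assume that $l+\frac1p<s<l+1$. Suppose first that $g\in C_c^\infty(\R^n)$. With $d$ the diameter of $\Omega$, put
\begin{equation*}
E(g):=\int_{\partial\Omega}\int_{\abs{z}<d}\abs{g(y+z)-g(y)}\,\frac{dz}{\abs{z}^n}\,d\sigma(y).
\end{equation*}

If $l=0$, the left side of \eqref{eq:Taylor} is at most $E(g)$. By H\"older's inequality and Lemma~\ref{lem:difference},
\begin{equation}\label{eq:E}
E(g)\le\Big(\int_{\partial\Omega}I\,d\sigma\Big)^{\frac1p}\Big(\sigma(\partial\Omega)\int_{\abs{z}<d}\abs{z}^{\frac{\beta}{p-1}}\frac{dz}{\abs{z}^n}\Big)^{1-\frac1p}\lesssim[g]_{s,p}.
\end{equation}

If $l=1$, we use
\begin{equation*}
\frac{\abs{g(y+z)-T^1_yg(y+z)}}{\abs{z}}\le\int_0^1\abs{\nabla g(y+tz)-\nabla g(y)}\,dt.
\end{equation*}
The measure $dz/\abs{z}^n$ is invariant under dilations, so the left side of \eqref{eq:Taylor} is at most $\sum_jE(\partial_jg)$. By \eqref{eq:E}, with $s-1$ in place of $s$, this is $\lesssim\norm{g}_{s,p}$.

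For general $g$, take $g_k\in C_c^\infty(\R^n)$ with $g_k\to g$ in $W^{s,p}(\R^n)$. The traces of $g$, and of $\nabla g$ if $l=1$, are the limits in $L^p(\partial\Omega)$ of those of $g_k$ and $\nabla g_k$. Along a subsequence, $g_k(x)-T^l_yg_k(x)\to g(x)-T^l_yg(x)$ for almost every $(x,y)\in\Omega\times\partial\Omega$, and Fatou's lemma gives \eqref{eq:Taylor}.
\end{proof}

\subsection*{Notations}

\begin{itemize}
\item Sets: $B_r(x)$ is the open ball with center $x$ and radius $r$, $B_r:=B_r(0)$, and $\abs{B_1}$ is the volume of $B_1$. Points are written $x=(x',x_n)$, and $H_+:=\{x_n>0\}$.
\item The surface measure of $\partial\Omega$ is $\sigma$. Finitely many Lipschitz graphs cover $\partial\Omega$, so $\sigma(\partial\Omega\cap B_r(x))\lesssim r^{n-1}$ for all $x\in\R^n$ and $r>0$.
\item Both $A\lesssim B$ and $A=O(B)$ mean that $\abs{A}$ is at most a constant times $B$, and $A=o(B)$ means that $A/B\to0$ as $h\to0$. All functions are real.
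\item Function spaces: for an integer $m\ge0$, $W^{m,p}(\R^n)$ is the usual Sobolev space. For $0<t<1$ let
\begin{equation*}
[g]_{t,p}^p:=\int_{\R^n}\int_{\R^n}\frac{\abs{g(x)-g(z)}^p}{\abs{x-z}^{n+tp}}\,dx\,dz.
\end{equation*}
The norm of $W^{m+t,p}(\R^n)$ is $\norm{g}_{m+t,p}:=\norm{g}_{m,p}+\sum_{\abs{\alpha}=m}[\partial^\alpha g]_{t,p}$, which is equivalent to the Besov norm used in \cite{PV}. These spaces decrease as $s$ grows, and $C_c^\infty(\R^n)$ is dense in each of them; see \cite{Triebel}. The space $W^{s,p}(\Omega)$ consists of the restrictions to $\Omega$ of elements of $W^{s,p}(\R^n)$.
\item Traces: for $s>\frac1p$ the trace $W^{s,p}(\R^n)\to L^p(\partial\Omega)$ is the continuous extension of the restriction of test functions, and $\partial_\nu g$ is the scalar product of $\nu$ with the trace of $\nabla g$. The existence of the trace is classical. It also follows from Lemma~\ref{lem:difference}, since averaging over $B_1(y)$ gives $\abs{g(y)}^p\lesssim I(y)+\norm{g}_{L^p}^p$.
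\end{itemize}

\end{document}
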